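\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[tm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\HS}{HS}
\newcommand{\ba}{\mathbf a}

\title[Lefschetz properties for ACI's generated by powers of linear forms]
{A classification of the Lefschetz properties for almost complete
intersections generated by arbitrary powers of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13E10, 14C20; Secondary: 13C40, 13D40}
\keywords{powers of linear forms, almost complete intersections, Weak
Lefschetz property, Strong Lefschetz property, inverse systems, Hilbert series}

\begin{document}
\begin{abstract}
We classify the Weak and the Strong Lefschetz property for all artinian
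algebras defined by $n+1$ powers of linear forms in $n$ variables, in
characteristic zero. The exponents are arbitrary and the linear forms need not
be general. This extends the classification by Boij and Lundqvist for uniform
powers of general linear forms. As an application, we prove a conjecture by
Harbourne, Schenck, and Seceleanu on $r$ uniform powers in the range
$n<r\le 1.164\,n-3.2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ has characteristic zero, and let
$\ell_1,\dots,\ell_r$ be non-zero linear forms that span $S_1$. The artinian
algebras $S/\langle \ell_1^{d_1},\dots,\ell_r^{d_r}\rangle$ are dual to linear
systems of hypersurfaces with assigned multiple points \cite{EI}, and their
Hilbert series are central to conjectures by Fr\"oberg \cite{F} and Iarrobino
\cite{Iar}. We write $R_{n,r,d}$ for this algebra when the forms are general
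and all exponents equal $d$.

A graded artinian algebra has the Weak Lefschetz property (WLP) when
multiplication by a general linear form $\ell$ is injective or surjective in
each degree. It has the Strong Lefschetz property (SLP) when the same is true
for every power of $\ell$. The algebras above have the SLP for $r=n$ by Stanley
\cite{Sta}, and the WLP for $n\le3$ by Schenck and Seceleanu \cite{SS}. Our
main subject is the case $r=n+1$.

For uniform powers of general forms the WLP is understood. After partial results
in \cite{HSS,MMN,NT}, among others, Boij and Lundqvist \cite{BL} proved that
$R_{n,n+1,d}$ has the WLP exactly when $n\le 3$, $d=1$, or $(n,d)$ is one of
$(4,2)$, $(5,2)$, $(5,3)$, $(7,2)$. They have recently found the first degree
in which it fails \cite{BL26}; for squares and cubes, see also Booth, Singh,
and Vraciu \cite{BSV}.

Less is known for mixed exponents. Migliore, Mir\'o-Roig, and Nagel \cite{MMN}
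settled many, but not all, cases in four variables, and the case of five
variables with all exponents but the largest equal. The case where all
exponents but one equal two is classified in \cite{KLMOS}. Powers of $\ell$
have been studied in three variables in \cite{MM,MN}.

We remove both the assumption that the powers are uniform and the assumption
that the forms are general. Let
\[
A=S/\langle \ell_1^{d_1},\dots,\ell_{n+1}^{d_{n+1}}\rangle,\qquad
a_i=d_i-1\ge0 .
\]
Up to a scalar there is one linear relation among $\ell_1,\dots,\ell_{n+1}$.
Let $C$ be the set of indices that occur in it, and put
\[
a(T)=\sum_{i\in T}a_i,\qquad \sigma=\sum_{i=1}^{n+1}a_i,\qquad
\tau=\sum_{i\notin C}a_i,\qquad
g=\left\lfloor\max\left\{\frac{\sigma+1}{3},\frac{\sigma+\tau+2}{4}\right\}
\right\rfloor .
\]
Let $s$ be the integer part of the smallest of the numbers
\[
\frac{\sigma-a_i}{2}\ \ (i\in C),\qquad
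\frac{\sigma+\tau}{2}-a_i\ \ (i\notin C),\qquad
\frac{k\sigma-a(T)}{2k-1}\ \ (|T|=2k\ge2,\ |T\setminus C|\le1),
\]
where $T$ runs over subsets of $\{1,\dots,n+1\}$.

\begin{tm}\label{thm:main}
Let $\ell$ be a general linear form and let $j\ge1$. The map
$\times\ell\colon A_{j-1}\to A_j$ is surjective if and only if $j>s$. For
$j\le s$, it is injective if and only if $j\le g$. Thus it fails to have
maximal rank exactly for $g<j\le s$, and $A$ has the WLP if and only if
$s\le g$.
\end{tm}

For general forms $C$ contains every index, and the criterion reads as follows.

\begin{cor}\label{cor:general}
Let $\ell_1,\dots,\ell_{n+1}$ be general, let $d_1\ge\dots\ge d_{n+1}$, and let
$j=\lceil(\sigma+2)/3\rceil$. Then $A$ fails the WLP if and only if
\[
a_1\le\sigma-2j\quad\text{and}\quad
a_1+\dots+a_{2k}\le k\sigma-(2k-1)j\ \text{ for }4\le 2k\le n+1 .
\]
\end{cor}

By Lemma~\ref{lm:y} below, Theorem~\ref{thm:main} also decides in which degrees
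any given power of $\ell$ has maximal rank. This leads to a classification of
the SLP.

\begin{tm}\label{thm:slp}
Number the forms so that $C=\{1,\dots,m\}$ and $a_1\ge\dots\ge a_m$. Then $A$
has the SLP if and only if
\[
\sigma-\tau\le 2a_1+2,\qquad\text{or}\qquad \sigma\le 2a_1+3,
\qquad\text{or}\qquad \sigma\le a_1+a_2+a_3+1 .
\]
(The first inequality always holds when $m=2$.)
\end{tm}

For more generators, Harbourne, Schenck, and Seceleanu proposed the following.

\begin{con}[\cite{HSS}]\label{con:hss}
If $r>n\ge4$, then $R_{n,r,d}$ fails the WLP for all $d\gg0$.
\end{con}

This holds for $r=n+1$ by \cite{BL}, and for $n=4$, $r\le8$ by \cite{HSS}. It
is false in general, since $R_{4,9,d}$ and $R_{5,8,d}$ have the WLP for all $d$
\cite{BL26}. It is also shown in \cite{BL26} that, for fixed $d\ge2$ and
$k\ge2$, the algebra $R_{n,n+k,d}$ does not have the Hilbert series predicted
by Fr\"oberg once $n$ is large enough. We obtain explicit ranges in which $r-n$
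grows linearly with $n$, and the first of them does not depend on $d$.

\begin{tm}\label{thm:more}
The algebra $R_{n,r,d}$ fails the WLP, and $R_{n-1,r,d}$ does not have the
Hilbert series predicted by Fr\"oberg,
\begin{enumerate}
\item for every $d\ge2$ if $n<r\le\frac{25}{24}(n-2)$;
\item for all $d\gg0$ if $n<r\le1.164\,n-3.2$.
\end{enumerate}
In particular, Conjecture~\ref{con:hss} holds in the second range.
\end{tm}

We do not claim that these ranges are sharp, and we do not classify the WLP for
$r\ge n+2$.

Section~\ref{sec:prel} collects the facts we need about complete intersections
and inverse systems. In Section~\ref{sec:hilb} we describe the Hilbert function
for $n+2$ powers of general linear forms, which governs surjectivity.
Injectivity is treated in Section~\ref{sec:inj}. The two are combined in
Section~\ref{sec:proofs} to prove the classifications, and
Section~\ref{sec:more} contains the proof of Theorem~\ref{thm:more}. None of
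the proofs relies on computer calculations.

\section{Preliminaries}\label{sec:prel}

We write $\HS(M,t)$ for the Hilbert series of a graded module $M$, and put
$h_a=1+t+\dots+t^a$. For a tuple $\ba=(a_1,\dots,a_m)$ of non-negative integers
with sum $N$, let
\[
B=B(\ba)=\Bbbk[x_1,\dots,x_m]/\langle x_1^{a_1+1},\dots,x_m^{a_m+1}\rangle,
\]
so that $\HS(B,t)=h_{a_1}\cdots h_{a_m}$. Define $\gamma_i=\gamma_i(\ba)$ and
$\beta_i=\beta_i(\ba)$ for $i\in\mathbb Z$ by
\[
(1-t)\HS(B,t)=\sum\gamma_it^i,\qquad (1-t)^2\HS(B,t)=\sum\beta_it^i .
\]
The symmetry of $\HS(B,t)$ gives $\gamma_i=-\gamma_{N+1-i}$.

Let $e=x_1+\dots+x_m$. By rescaling the variables, any general linear form can
be brought to this form. Stanley's theorem \cite{Sta} says that
$\times e^{N-2i}\colon B_i\to B_{N-i}$ is bijective for $i\le N/2$.
Equivalently, if $y$ acts as $e$, there is an isomorphism of graded
$\Bbbk[y]$-modules
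\begin{equation}\label{eq:jordan}
B\cong\bigoplus_{0\le u\le N/2}
\bigl(\Bbbk[y]/\langle y^{N-2u+1}\rangle\bigr)(-u)^{\gamma_u}.
\end{equation}
Hence $e$ is injective on $B_i$ for $i<N/2$, and $\dim(B/eB)_i$ equals
$\gamma_i$ for $i\le N/2$ and is zero for $i>N/2$. By \cite[Theorem 1]{RRR},
\begin{equation}\label{eq:rrr}
\text{for }0\le u\le N/2,\qquad \gamma_u>0\iff u\le N-\max_i a_i .
\end{equation}

We let $x_i$ act on $\Bbbk[X_1,\dots,X_m]$ as $\partial/\partial X_i$. The
inverse system of a homogeneous ideal consists of the polynomials it
annihilates, and has the same Hilbert function as the quotient ring. If $\ell$
is a linear form with coefficient vector $P\neq0$, then a form of degree $j$ is
annihilated by $\ell^{a+1}$ if and only if it vanishes to order at least $j-a$
at $P$ \cite{EI}. This is immediate in coordinates where $\ell=x_1$.

The following standard device passes between the two Lefschetz properties; see
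\cite{book}.

\begin{lm}\label{lm:y}
Let $R$ be a graded artinian algebra, let $\ell\in R_1$, and let $b\ge0$. The
kernel and cokernel of multiplication by $\ell+y$ on
$R[y]/\langle y^{b+1}\rangle$, from degree $j-1$ to degree $j$, have the same
dimensions as those of $\times\ell^{b+1}\colon R_{j-b-1}\to R_j$.
\end{lm}

\begin{proof}
Both cokernels are $(R/\langle\ell^{b+1}\rangle)_j$. For both maps, the
dimension of the target minus that of the source is
$\dim R_j-\dim R_{j-b-1}$.
\end{proof}

Finally, let $f_1,\dots,f_p\in S$ be forms of positive degrees
$\delta_1,\dots,\delta_p$, and let $K_i$ be the kernel of $f_i$ on
$S/\langle f_1,\dots,f_{i-1}\rangle$. By induction on $p$,
\begin{equation}\label{eq:froberg}
\HS(S/\langle f_1,\dots,f_p\rangle,t)-\frac{\prod(1-t^{\delta_i})}{(1-t)^n}
=\sum_{i=1}^p t^{\delta_i}\HS(K_i,t)\prod_{k>i}(1-t^{\delta_k}).
\end{equation}
If the right-hand side is non-zero, its lowest term is positive, and lies in
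the lowest degree in which some $t^{\delta_i}\HS(K_i,t)$ has a term. The series
predicted by Fr\"oberg \cite{F} is $[\prod(1-t^{\delta_i})/(1-t)^n]$, where the
brackets delete the first non-positive term and all later terms.

\section{The Hilbert function for $n+2$ powers of general linear forms}
\label{sec:hilb}

Let $Q(\ba)=B(\ba)/\langle e,e'\rangle$, where $e,e'$ are general linear forms.
For $m\ge3$ this is a quotient by $m$ powers of general linear forms in $m-2$
variables, and for $m\le2$ it is $\Bbbk$. We index its graded pieces by the
\emph{level} $L=N-2j$, and write
\[
q_L(\ba)=\dim Q(\ba)_j,\qquad j=(N-L)/2 .
\]
Whenever this notation is used, it is understood that $L\equiv N\pmod 2$. The
number $q_L(\ba)$ is symmetric in $\ba$, and a special choice of $e,e'$ can
only increase the dimension of the quotient.

For $0\le a,b\le L$, let
\[
I(a,b)=\{c\equiv a+b \ (\mathrm{mod}\ 2):\
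|a-b|\le c\le\min(a+b,\,2L-a-b)\}.
\]
This is a non-empty subset of $\{0,\dots,L\}$, and $I(a,b)=I(L-b,L-a)$. If all
$a_i\le L$, a \emph{path} for $\ba$ is a sequence $p_0=0,p_1,\dots,p_m=L$ with
$p_i\in I(p_{i-1},a_i)$ for all $i\ge1$. Let $f_L(\ba)$ be the number of paths.
Since $p_1=a_1$, we have
\begin{equation}\label{eq:rec}
f_L(a_1,a_2,\ba')=\sum_{c\in I(a_1,a_2)}f_L(c,\ba'),
\end{equation}
while $f_L(a)$ is $1$ for $a=L$ and $0$ for $a<L$.

We will show that $q_L=f_L$. The recursion \eqref{eq:rec} is the fusion rule
for $\mathfrak{sl}_2$, and the equality is in essence due to Sturmfels and Xu
\cite{SX}, whose idea of using initial terms we follow in
Lemma~\ref{lm:lower}. A different formula is given in \cite{LPS}. We include a
short proof that covers all exponents and all degrees. It starts with a Cremona
transformation.

\begin{lm}\label{lm:cremona}
If some $a_i>L$, then $q_L(\ba)=0$. If $m\ge3$ and $a_1,a_2\le L$, then
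$q_L(a_1,a_2,\ba')=q_L(L-a_2,L-a_1,\ba')$.
\end{lm}

\begin{proof}
The first claim is clear for $m\le2$, so let $m\ge3$. Use $e$ and $e'$ to
eliminate $x_1$ and $x_2$. Then $q_L(\ba)$ is the dimension of the space of
forms $F(X_3,\dots,X_m)$ of degree $j$, with $\deg_{X_i}F\le a_i$, that vanish
to order at least $j-a_1$ and $j-a_2$ at two general points $P_1$ and $P_2$.
The form
\[
F^*=X_3^{a_3}\cdots X_m^{a_m}\,F(1/X_3,\dots,1/X_m)
\]
has degree $j^*=j+L-a_1-a_2$ and satisfies $\deg_{X_i}F^*\le a_i$. Its order at
the coordinatewise inverse of $P_k$ is the order of $F$ at $P_k$, and
\[
j-a_1=j^*-(L-a_2),\qquad j-a_2=j^*-(L-a_1).
\]
If $a_1>L$, then $F^*$ vanishes to an order greater than its degree, so $F=0$.
By symmetry this proves the first claim. If $a_1,a_2\le L$, then
$F\mapsto F^*$ is a bijection onto the corresponding space for
$(L-a_2,L-a_1,\ba')$ in degree $j^*$, and this degree again has level $L$.
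\end{proof}

\begin{lm}\label{lm:upper}
If all $a_i\le L$, then $q_L(\ba)\le f_L(\ba)$.
\end{lm}

\begin{proof}
For $m\le2$, both sides are $1$ if $N=L$ and $0$ otherwise. Let $m\ge3$ and use
induction. By Lemma~\ref{lm:cremona} and \eqref{eq:rec}, neither side changes
when $(a_1,a_2)$ is replaced by $(L-a_2,L-a_1)$. So we may assume that
$a_1+a_2\le L$.

Specialize $e,e'$ to general linear combinations of $y=x_1+x_2$ and
$x_3,\dots,x_m$. By \eqref{eq:jordan} applied to $B(a_1,a_2)$, the module
$B(\ba)$ over $\Bbbk[y,x_3,\dots,x_m]$ is the direct sum of the modules
$B(a_1+a_2-2u,\ba')(-u)$ for $0\le u\le\min(a_1,a_2)$. Since $a_1+a_2\le L$,
the numbers $a_1+a_2-2u$ are the elements of $I(a_1,a_2)$. Hence
\[
q_L(\ba)\le\sum_{c\in I(a_1,a_2)}q_L(c,\ba')
\le\sum_{c\in I(a_1,a_2)}f_L(c,\ba')=f_L(\ba).\qedhere
\]
\end{proof}

\begin{lm}\label{lm:lower}
If all $a_i\le L$, then $q_L(\ba)\ge f_L(\ba)$.
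\end{lm}

\begin{proof}
The case $L=0$ is trivial, so let $L\ge1$. We may take $e=\sum x_i$ and
$e'=\sum z_ix_i$, and for now we treat the $z_i$ as indeterminates. For
$T=\{i_1<\dots<i_{2\nu+1}\}$, let $\Delta_T$ be the determinant with rows
\[
(1,\ z_i,\ \dots,\ z_i^{\nu},\ X_i,\ z_iX_i,\ \dots,\ z_i^{\nu-1}X_i),
\qquad i\in T .
\]
Applying $e$ or $e'$ column by column produces determinants with a repeated
column, so both annihilate $\Delta_T$. Use the lexicographic order with
$z_1>\dots>z_m>X_1>\dots>X_m$. In the leading monomial of $\Delta_T$, the
exponents of $z_{i_1},z_{i_2},\dots$ are $\nu,\nu-1,\nu-1,\dots,0,0$. The
$X$-part of that monomial is therefore $X_{i_2}X_{i_4}\cdots X_{i_{2\nu}}$.

Given a path $p$, define integers
\[
U_i=\tfrac12(a_1+\dots+a_i-p_i),\qquad W_i=\tfrac12(a_1+\dots+a_i+p_i).
\]
The conditions defining a path translate into
\begin{equation}\label{eq:pattern}
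U_0=W_0=0,\qquad U_{i-1}\le U_i\le W_{i-1}\le W_i\le U_{i-1}+L,\qquad
W_m=U_m+L .
\end{equation}
For $k=0,\dots,L-1$, put $U_i^k=\lfloor(U_i+k)/L\rfloor$ and
$W_i^k=\lfloor(W_i+k)/L\rfloor$. Summing over $k$ gives back $U_i$ and $W_i$.
For each $k$ these numbers satisfy \eqref{eq:pattern} with $1$ in place of $L$.
So they come from a path of level one for a tuple $\ba^k\in\{0,1\}^m$, and
$\sum_k\ba^k=\ba$.

A path of level one is constant at the steps with $a_i^k=0$, and switches
between $0$ and $1$ at the other steps. Thus the support $T_k$ of $\ba^k$ has
odd size, and $U^k_i-U^k_{i-1}$ is $1$ at the second, fourth, \dots\ element of
$T_k$ and $0$ elsewhere. It follows that $F_p=\prod_k\Delta_{T_k}$ has degree
$U_m=j$ in the $X_i$, satisfies $\deg_{X_i}F_p\le a_i$, and is annihilated by
the derivations $e$ and $e'$. The $X$-part of its leading monomial is
$\prod X_i^{U_i-U_{i-1}}$, and this determines $p$.

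In a linear combination of the $F_p$ with coefficients in
$\Bbbk[z_1,\dots,z_m]$, the leading monomials of the non-zero terms are
therefore distinct. So the $F_p$ are linearly independent over
$\Bbbk(z_1,\dots,z_m)$, and they remain independent for general values of the
$z_i$. They lie in the inverse system of $Q(\ba)$, which proves the lemma.
\end{proof}

The three lemmas together give the following.

\begin{tm}\label{thm:hilb}
We have $q_L(\ba)=f_L(\ba)$ if all $a_i\le L$, and $q_L(\ba)=0$ otherwise.
\end{tm}

We next decide when this number is positive. For any tuple $\ba$ with entries
in $\{0,\dots,L\}$ and sum $N$, let
\[
\alpha=\max_{|T|\text{ even}}\{2a(T)-N-(|T|-1)L\},\qquad
\omega=\min_{|T|\text{ odd}}\{|T|L+N-2a(T)\},
\]
where $T\subseteq\{1,\dots,m\}$ may be empty, and $\omega=\infty$ for the empty
tuple. Both numbers have the parity of $N+L$, and
\begin{equation}\label{eq:alphaomega}
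\alpha\le L,\qquad 0\le\omega,\qquad \alpha\le\omega .
\end{equation}
The first two inequalities follow from $2a(T)-N\le a(T)\le|T|L$. For the third,
let $|T|$ be even and $|T'|$ odd. Since $T\ne T'$, we get
\[
2a(T)+2a(T')-2N\le 2a(T\cap T')\le 2|T\cap T'|L\le(|T|+|T'|-1)L .
\]

The inequalities in the next proposition are familiar from the effective cone
of $\mathbb P^n$ blown up at $n+3$ general points \cite{CT,BDP}.

\begin{prop}\label{prop:nonzero}
Suppose that all $a_i\le L$.
\begin{enumerate}
\item Let $N\equiv L\pmod2$. Then $q_L(\ba)>0$ if and only if
\begin{equation}\label{eq:polygon}
2a(T)-N\le(|T|-1)L\qquad\text{for all $T$ of even size.}
\end{equation}
\item The set $J$ of integers $b\ge0$ with $b\equiv N+L\pmod 2$ and
$q_L(\ba,b)>0$ is non-empty. It consists of the integers of this parity with
$\max(0,\alpha)\le b\le\min(L,\omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
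Observe that \eqref{eq:polygon} for a tuple with one added entry $b$ says that
$\alpha\le b\le\omega$, where $\alpha$ and $\omega$ belong to the original
tuple.

We prove (1) for $f_L$ by induction on $m$. For $m=1$, condition
\eqref{eq:polygon} says $a_1\ge L$, as required. For $m\ge2$, let $\alpha'$ and
$\omega'$ belong to $\ba'=(a_3,\dots,a_m)$. They have the parity of $a_1+a_2$,
and $\alpha'\le\omega'$. By \eqref{eq:rec} and induction, $f_L(\ba)>0$ if and
only if $I(a_1,a_2)$ meets $[\alpha',\omega']$, that is, if and only if
\[
\alpha'\le a_1+a_2,\qquad \alpha'\le 2L-a_1-a_2,\qquad |a_1-a_2|\le\omega' .
\]
These are the inequalities \eqref{eq:polygon} for the sets $T$ that contain
none, both, and exactly one of the indices $1$ and $2$, respectively.

The description of $J$ follows from (1) and Theorem~\ref{thm:hilb}. If
$\alpha\ge0$, then $\alpha\in J$ by \eqref{eq:alphaomega}. If $\alpha<0$, then
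$J$ contains $0$ or $1$, since $L\ge1$ and $\omega\ge1$ when $N+L$ is odd.
\end{proof}

\section{The degrees in which multiplication is injective}\label{sec:inj}

Let all $a_i\le L$ and let $j=(N-L)/2$. Then $j\le N/2$, so
$\dim(B/eB)_j-\dim(B/eB)_{j-1}=\beta_j$. Consequently
\begin{equation}\label{eq:kernel}
\dim\ker\bigl(\times e'\colon(B/eB)_{j-1}\to(B/eB)_j\bigr)=q_L(\ba)-\beta_j .
\end{equation}
We compute this difference with the reflection principle, which for fusion
rules is known as the Kac--Walton formula \cite{W}.

\begin{prop}\label{prop:formula}
If all $a_i\le L$ and $j=(N-L)/2$, then
\[
q_L(\ba)=\beta_j+\beta_{j-(L+2)}+\beta_{j-2(L+2)}+\cdots .
\]
\end{prop}

\begin{proof}
Let $K=L+2$ and $\Phi(\ba)=\sum_{k\in\mathbb Z}\gamma_{j+kK}$. Since
$\gamma_{j+kK}=-\gamma_{j-1-(k-1)K}$, the right-hand side of the formula equals
$\Phi(\ba)$. We show that $\Phi=f_L$.

For $m=1$ we have $\sum\gamma_it^i=1-t^{a_1+1}$ and $-L/2\le j\le0$. Here
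$j\equiv0\pmod K$ only if $a_1=L$, and $0<a_1+1-j<K$. So $\Phi(a_1)=f_L(a_1)$.
For $m\ge2$, we use
\[
(1-t)h_{a_1}h_{a_2}=\sum_{u=0}^{\min(a_1,a_2)}(1-t)t^uh_{a_1+a_2-2u}
=\sum_{u=0}^{\min(a_1,a_2)}\bigl(t^u-t^{a_1+a_2+1-u}\bigr).
\]
Let $w=a_1+a_2-L-1$, which is less than $\min(a_1,a_2)$. Modulo $t^K-1$, the
terms with $0\le u\le w$ add up to $\sum_{u=0}^w(t^u-t^{w-u})=0$. The remaining
terms are those with $a_1+a_2-2u\in I(a_1,a_2)$. Multiplying by
$h_{a_3}\cdots h_{a_m}$ and taking the coefficient of $t^j$ modulo $t^K-1$, we
see that $\Phi$ satisfies the recursion \eqref{eq:rec}.
\end{proof}

For example, $R_{10,12,3}$ has $N=24$, and degree $10$ has level $4$. Its
dimension in this degree is $\beta_{10}+\beta_4=88+595=683$, the value found by
computer in \cite{BL}.

The terms in Proposition~\ref{prop:formula} can have either sign. We will
therefore use the formula only up to the first degree with a kernel, and then
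move the kernel upwards with the following lemma.

\begin{lm}\label{lm:socle}
If $i+1<N/2$ and $i<N-\max a_k$, then $B/eB$ has no socle in degree $i$.
\end{lm}

\begin{proof}
Let $f\in B_i$ satisfy $x_kf=ev_k$ with $v_k\in B_i$ for all $k$. As $e$ is
injective on $B_{i+1}$, we get $x_kv_l=x_lv_k$ for all $k,l$. Thus
$(v_1,\dots,v_m)$ is a $1$-cocycle in the Koszul complex of $x_1,\dots,x_m$ on
$B$.

For $\Bbbk[x]/\langle x^{a+1}\rangle$, the Koszul cohomology groups $H^0$ and
$H^1$ are spanned by the classes of $x^a$ and $1$. By the K\"unneth formula,
$H^1$ for $B$ is spanned by cocycles with entries of degree $N-a_k$, for
$k=1,\dots,m$. Our cocycle is therefore a coboundary, that is, $v_k=x_kv$ for
some $v\in B_{i-1}$. Then $f-ev$ lies in the socle of $B$ and has degree $i<N$,
so $f=ev$.
\end{proof}

\begin{tm}\label{thm:inj}
If all $a_i\le L$ and $j=(N-L)/2$, then $q_L(\ba)-\beta_j(\ba)$ is positive for
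$N\ge3L+4$ and zero otherwise.
\end{tm}

\begin{proof}
The condition $N\ge3L+4$ is equivalent to $j\ge L+2$, and also to $3j\ge N+2$.
If it fails, the difference is zero by Proposition~\ref{prop:formula}.

Suppose that it holds. Let $j_0=\lceil(N+2)/3\rceil\le j$ and $L_0=N-2j_0$.
Then $L_0\ge L\ge\max a_i\ge1$. Moreover $j_0=L_0+2+\epsilon$ and
$N=3L_0+4+2\epsilon$ for some $\epsilon\in\{0,1,2\}$. Since $L_0+2>\epsilon$,
Proposition~\ref{prop:formula} gives
$q_{L_0}(\ba)-\beta_{j_0}=\beta_\epsilon$. Let $\mu$ be the number of positive
entries of $\ba$, and let $\mu_1$ be the number of entries equal to $1$. Then
\[
\beta_0=1,\qquad \beta_1=\mu-2,\qquad \beta_2=\binom{\mu-1}{2}-\mu_1 .
\]
From $N\ge3L_0+4$ we get $\mu\ge4$, and $\mu_1=0$ if $\mu=4$. For $\mu\ge5$ we
have $\binom{\mu-1}{2}>\mu$. Hence $\beta_\epsilon>0$.

By \eqref{eq:kernel}, there is a non-zero element of $(B/eB)_{j_0-1}$ that is
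killed by $e'$. Lemma~\ref{lm:socle} applies in all degrees $0\le i\le j-2$,
since $2j\le N-\max a_k$. Multiplying repeatedly by suitable variables, we
obtain a non-zero element of $(B/eB)_{j-1}$ that is killed by $e'$. Now apply
\eqref{eq:kernel} again.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:slp}}
\label{sec:proofs}

We return to the algebra $A$ of the introduction. From now on
$\ba=(a_i)_{i\in C}$ and $N=\sigma-\tau$. After rescaling the forms, the linear
relation is $\sum_{i\in C}\ell_i=0$, so
\[
A\cong A'\otimes A'',\qquad A'=B(\ba)/eB(\ba),\qquad
A''=B\bigl((a_i)_{i\notin C}\bigr).
\]
Write the general linear form as $\ell=\ell'+\ell''$ accordingly. By
\eqref{eq:jordan} and \eqref{eq:rrr} applied to $A''$, the $\Bbbk[\ell]$-module
$A$ is a direct sum of modules
\[
\bigl(A'[y]/\langle y^{b+1}\rangle\bigr)\bigl(-(\tau-b)/2\bigr),
\]
on which $\ell$ acts as $\ell'+y$. The values of $b$ that occur form the
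non-empty set
\[
\mathcal B=\{b\equiv\tau\ (\mathrm{mod}\ 2):\ 0\le b\le\tau,\
b\ge2a_i-\tau\text{ for all }i\notin C\}.
\]

Fix $j\ge1$ and let $L=\sigma-2j$. By Lemma~\ref{lm:y}, the contribution of a
summand to the kernel and cokernel of $\times\ell\colon A_{j-1}\to A_j$ is
given by the map
\[
\phi_b=\times(\ell')^{b+1}\colon A'_{j_b-b-1}\to A'_{j_b},\qquad
j_b=(N+b-L)/2 .
\]
We have $A'/\langle(\ell')^{b+1}\rangle=B(\ba,b)/\langle e,\ell'+y\rangle$,
where $y$ is the last variable. A general pencil of linear forms has a member
that does not involve $y$, so it takes this shape after rescaling the
variables. Hence the cokernel of $\phi_b$ has dimension $q_L(\ba,b)$. Note that
the level $L$ is the same for all $b$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with surjectivity. If $a_i>L$ for some $i\in C$, then every $\phi_b$
is surjective by Theorem~\ref{thm:hilb}. Otherwise, $\times\ell$ fails to be
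surjective exactly when $\mathcal B$ meets the set $J$ of
Proposition~\ref{prop:nonzero}. Both sets are non-empty and consist of
consecutive non-negative integers of the parity of $\tau$. So they meet if and
only if $\alpha\le\tau$ and $2a_i-\tau\le\min(L,\omega)$ for all $i\notin C$.
Writing out $\alpha$ and $\omega$, we find that $\times\ell$ is not surjective
if and only if
\begin{equation}\label{eq:notsurj}
\begin{gathered}
a_i\le L\quad(i\in C),\qquad 2a_i-\tau\le L\quad(i\notin C),\\
2a(T)-\sigma\le(|T|-1)L\quad(|T|\text{ even},\ |T\setminus C|\le1).
\end{gathered}
\end{equation}
The inequality for $T=\emptyset$ says $j\ge0$. The others together say
$j\le s$.

Now let $j\le s$. Then $a_i\le L$ for $i\in C$, and $\mathcal B$ has an element
that is at most $L$. We determine when $\phi_b$ has a kernel.

If $b\le L$, then $j_b\le N/2$, and
\[
\dim A'_{j_b}-\dim A'_{j_b-b-1}=\gamma_{j_b}(\ba)-\gamma_{j_b-b-1}(\ba)
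=\beta_{j_b}(\ba,b).
\]
The kernel has dimension $q_L(\ba,b)-\beta_{j_b}(\ba,b)$. By
Theorem~\ref{thm:inj}, it is non-zero if and only if $N+b\ge3L+4$. If $b>L$,
then $j_b>N/2$ and $A'_{j_b}=0$, so the kernel is all of $A'_{(N-L-b-2)/2}$.

We claim that $\times\ell$ is not injective if and only if
\begin{equation}\label{eq:notinj}
\sigma\ge3L+4\qquad\text{and}\qquad N\ge2L+3 .
\end{equation}
If $\tau\le L$, the first inequality implies the second. All $b\in\mathcal B$
are at most $L$, and the largest is $\tau$, so the claim holds.

If $\tau>L$, the second inequality implies the first. When $N\le2L+2$, all
kernels vanish by the description above. Suppose that $N\ge2L+3$. If $N$ is
even, then $L\in\mathcal B$ and $N+L\ge3L+4$, so $\phi_L$ has a kernel. If $N$
is odd, then $L+1\in\mathcal B$, and the kernel of $\phi_{L+1}$ is
$A'_{(N-2L-3)/2}$. This is non-zero by \eqref{eq:rrr}, since $a_i\le L$ for
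$i\in C$. The claim follows.

In terms of $j$, condition \eqref{eq:notinj} says that $3j>\sigma+1$ and
$4j>\sigma+\tau+2$. This is the same as $j>g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Here $\tau=0$, so $g=\lfloor(\sigma+1)/3\rfloor$ and $j=g+1$. The WLP fails if
and only if $j\le s$. This amounts to the stated inequalities together with
$a_1+a_2\le\sigma-j$. The last one follows from $a_1\le\sigma-2j$, because
$\sigma\le3j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slp}]
For $a_0\ge0$, the algebra $\tilde A=A[y]/\langle y^{a_0+1}\rangle$ is of the
same kind as $A$. It has the same $C$ and $N$, one more index $0\notin C$, and
$\tilde\sigma=\sigma+a_0$, $\tilde\tau=\tau+a_0$. By Lemma~\ref{lm:y}, $A$
fails the SLP if and only if some $\tilde A$ fails the WLP. This means that
\eqref{eq:notsurj} and \eqref{eq:notinj} hold for $\tilde A$ and some
$L\equiv\tilde\sigma\pmod2$. We must show that this happens if and only if
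\begin{equation}\label{eq:slp}
N\ge2a_1+3,\qquad \sigma\ge2a_1+4,\qquad \sigma\ge a_1+a_2+a_3+2 .
\end{equation}

Suppose that such $a_0$ and $L$ exist. Then $N\ge2L+3\ge2a_1+3$, and in
particular $m\ge3$. The set $T=\{0,1,2,3\}$ gives
\[
2(a_0+a_1+a_2+a_3)-\tilde\sigma\le3L\le\tilde\sigma-4,
\]
which is the third inequality in \eqref{eq:slp}. If the second one failed, we
would have $\tau=0$, $L=a_1$ and $\sigma=2L+3$. Then \eqref{eq:notsurj} would
give $a_0\le L$, while \eqref{eq:notinj} would give $a_0\ge L+1$. So
\eqref{eq:slp} holds.

Conversely, assume \eqref{eq:slp} and take $L=a_1$, which is positive. Let $b$
be the largest element of the set $J$ of Proposition~\ref{prop:nonzero}, and
let $a_0=b+\tau$. Then $\tilde\tau=b+2\tau$ and
$\tilde\sigma=N+b+2\tau\equiv L\pmod2$. We have $2a_0-\tilde\tau=b$, and
$2a_i-\tilde\tau\le-b$ for the other $i\notin C$. So $b$ lies in the set
$\mathcal B$ of $\tilde A$, and \eqref{eq:notsurj} holds for $\tilde A$.

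Since $N\ge2L+3$, it remains to show that $\tilde\sigma\ge3L+4$, that is, that
$b\ge\theta$, where $\theta=3L+4-N-2\tau$. As $\theta$ has the parity of $b$,
it suffices to check that $\theta\le L$ and $\theta\le\omega$. The first
follows from $\sigma\ge2L+4$. The second says that
\[
\sigma-a(T)\ge2-\tfrac12(|T|-3)L\qquad
\text{for all $T\subseteq C$ of odd size.}
\]
For $|T|=1$ and $|T|=3$, this follows from the second and third inequality in
\eqref{eq:slp}. For $|T|\ge5$, the right-hand side is non-positive unless
$|T|=5$ and $L=1$. In that case it equals $1$, and $\sigma\ge6>a(T)$.
\end{proof}

\begin{ex}
We recover the theorem of \cite{BL}. Let the forms be general with all
$a_i=a\ge1$, so that the WLP holds if and only if $3s\le(n+1)a+1$. For even $n$
we have $s=na/2$, and the condition is $(n-2)a\le2$. For odd $n$ we have
$s=\lfloor(n^2-1)a/2n\rfloor\ge(n-1)a/2$, so the condition forces
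$(n-5)a\le2$. It holds for $n=1$, $n=3$ and $(n,a)=(7,1)$. For $n=5$ we get
$s=2a+\lfloor2a/5\rfloor$, and it holds if and only if $a\le2$.
\end{ex}

\begin{ex}
For five general forms in four variables, with $d_1\ge\dots\ge d_5$, the WLP
fails if and only if
\[
\left\lceil\frac{\sigma+2}{3}\right\rceil\le
\min\left\{\frac{\sigma-a_1}{2},\frac{\sigma+a_5}{3}\right\}.
\]
This completes the results of \cite[Section 3]{MMN}. In particular, the WLP
fails when $d_5\ge5$ and $d_2+d_3+d_4>2d_1+d_5$, since then $a_5\ge4$ and
$\sigma\ge3a_1+8$. This confirms a pattern observed there by computer.
\end{ex}

\section{More generators and the proof of Theorem \ref{thm:more}}
\label{sec:more}

As in \cite{BL26}, the idea is that the unexpected syzygies among $n+1$ of the
generators persist when more generators are added. They cause failure as long
as the Hilbert series extends beyond their degree. We first connect this to the
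WLP, by a lemma that can also be deduced from the stability of generic initial
ideals.

\begin{lm}\label{lm:inherit}
Let $B$ be a standard graded artinian algebra and let $e_1,\dots,e_k$ be
general linear forms, where $k\le\dim B_1$. Suppose that $e_k$ is injective on
$B/\langle e_1,\dots,e_{k-1}\rangle$ from degree $i-1$ to degree $i$ for all
$i\le D$. Then
\[
\HS(B/\langle e_1,\dots,e_k\rangle,t)\equiv(1-t)^k\HS(B,t)\pmod{t^{D+1}}.
\]
\end{lm}

\begin{proof}
Let $W$ be the span of $e_1,\dots,e_k$. The hypothesis depends only on the
Hilbert functions of the two quotients involved. As $W$ is general, it
therefore holds for the action of $w$ on $B/W'B$, where $W'$ is a general
hyperplane in $W$ and $w\in W\setminus W'$.

Let $F\to B$ be a minimal graded free cover over the polynomial ring
$\operatorname{Sym}(W)$. Its kernel lies in $WF$, and
$\HS(F,t)=\HS(B/WB,t)/(1-t)^k$. So it suffices to show that the kernel is zero
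in degrees up to $D$. Otherwise, let $\rho\neq0$ be an element of the kernel of
least degree $i\le D$. A non-zero form does not vanish at a general point, so
$\rho\notin W'F$ for general $W'$. Hence $\rho\equiv wf\pmod{W'F}$ for some
$f\in F_{i-1}\setminus W'F$. Since $F_{i-1}\cong B_{i-1}$, the image of $f$ in
$B/W'B$ is non-zero. It is killed by $w$, a contradiction.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $r>n\ge2$ and $d\ge2$. If $R_{n,r,d}$ has the WLP, then
\begin{equation}\label{eq:expected}
\HS(R_{n-1,r,d},t)=\left[\frac{(1-t^d)^r}{(1-t)^{n-1}}\right].
\end{equation}
If \eqref{eq:expected} holds, then the degree $D$ of this series satisfies
$3D\le(n+1)(d-1)+1$.
\end{prop}

\begin{proof}
We have $R_{n-1,r,d}=R_{n,r,d}/\langle\ell\rangle$. Let $D$ be the degree of
its Hilbert series. If the WLP holds, then $\ell$ is injective on $R_{n,r,d}$
from degree $i-1$ to degree $i$ for all $i\le D$. Now $R_{n,r,d}$ is the
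quotient of $B(d-1,\dots,d-1)$, in $r$ variables, by $r-n$ general linear
forms. By Lemma~\ref{lm:inherit}, $\HS(R_{n-1,r,d},t)$ agrees with
$(1-t^d)^r/(1-t)^{n-1}$ up to degree $D$. By \eqref{eq:froberg}, the
coefficient of $t^{D+1}$ in the latter series is not positive. This gives
\eqref{eq:expected}.

Assume \eqref{eq:expected}, and apply \eqref{eq:froberg} to the sequence
$\ell_1^d,\dots,\ell_{n+1}^d,\ell,\ell_{n+2}^d,\dots,\ell_r^d$. The left-hand
side vanishes up to degree $D$, so $\ell$ is injective on $A=R_{n,n+1,d}$ from
degree $D-1$ to degree $D$. It is not surjective there, because $R_{n-1,r,d}$
is a quotient of $A/\langle\ell\rangle$. By Theorem~\ref{thm:main},
$D\le g=\lfloor((n+1)(d-1)+1)/3\rfloor$.
\end{proof}

It remains to bound the degree of the expected series from below. Asymptotic
estimates are given in \cite{BFS,BL26}, and explicit bounds for $d=2$ in
\cite{Kou}. The following bound holds for all values of the parameters.

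\begin{prop}\label{prop:degree}
Let $r>\nu\ge1$ and $d\ge2$, and let $D$ be the degree of
$[(1-t^d)^r/(1-t)^\nu]$. Then, for all real $0<t<1$,
\[
D\ge E(t):=\frac{\nu t}{1-t}-\frac{rdt^d}{1-t^d}.
\]
\end{prop}

\begin{proof}
Let $G=(1-t^d)^r/(1-t)^\nu=\sum c_it^i$, and write
\[
\frac{G}{1-t^d}=\sum v_it^i,\qquad \frac{G}{1-t}=\sum w_it^i .
\]
Then $w_i=v_i+\dots+v_{i-d+1}$. The numbers $c_i$, $v_i$, $w_i$ are positive
for $0\le i\le D$, and $c_{D+1}\le0$.

We first show that $v_0,\dots,v_D$ is unimodal. Let
$P_k=(1-t)^kh_{d-1}^{\,r-1}$. Multiplication by $1-t$ increases the number of
sign changes in the coefficients of a polynomial by at least one. As $P_0$ has
no sign changes and $P_{r-1}=(1-t^d)^{r-1}$ has $r-1$, each $P_k$ with
$0\le k\le r-1$ has exactly $k$. We have $\sum v_it^i=P_k$ for
$k=r-1-\nu\le r-2$. Suppose that $v_{i_1}>v_{i_2}<v_{i_3}$ with
$0\le i_1<i_2<i_3\le D$. Form the sequence that consists of
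$0,v_{i_1},v_{i_2},v_{i_3}$, then $k$ later coefficients of alternating signs
starting with a negative one, and finally $0$. Its $k+4$ consecutive
differences alternate in sign, and they are sums of successive blocks of
coefficients of $P_{k+1}$. So $P_{k+1}$ has at least $k+3$ sign changes, a
contradiction.

Differentiating $G$ gives
\begin{equation}\label{eq:diff}
ic_i=\nu w_{i-1}-rd\,v_{i-d}.
\end{equation}
Let $\bar v=w_D/d$ be the average of $v_{D+1-d},\dots,v_D$, and let $\bar v_t$
be their average with weights $1,t,\dots,t^{d-1}$. For $i=D+1$, equation
\eqref{eq:diff} gives $rv_{D+1-d}\ge\nu\bar v>0$, so that $D+1-d\ge0$. Put
$\mu=\min(v_{D+1-d},\bar v)$. Then $r\mu\ge\nu\bar v$, since $r>\nu$.

The sequence $v_{D+1-d}-\mu,\dots,v_D-\mu$ is unimodal, starts with a
non-negative term, and has non-negative sum. All its partial sums are therefore
non-negative. The weights are decreasing, so summation by parts gives
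$\bar v_t\ge\mu$. Thus $r\bar v_t\ge\nu\bar v$.

Finally, let $H=\sum_{i\le D}c_it^i$. From $c_i=w_i-w_{i-1}=v_i-v_{i-d}$ we get
\[
H=(1-t)\sum_{i<D}w_it^i+d\bar v\,t^D
=(1-t^d)\sum_{i\le D-d}v_it^i+\bar v_t\,t^{D+1-d}\,\frac{1-t^d}{1-t}.
\]
Together with \eqref{eq:diff}, this gives
\[
tH'=\nu t\sum_{i<D}w_it^i-rdt^d\sum_{i\le D-d}v_it^i
=E(t)H+\frac{d\,t^{D+1}}{1-t}\,(r\bar v_t-\nu\bar v)\ge E(t)H .
\]
As $H$ has positive coefficients and degree $D$, we have $DH\ge tH'$, and the
bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}]
By Propositions~\ref{prop:reduce} and~\ref{prop:degree}, it suffices to find
$0<t<1$ with
\begin{equation}\label{eq:criterion}
\frac{(n-1)t}{1-t}-\frac{rdt^d}{1-t^d}>\frac{(n+1)(d-1)+1}{3}.
\end{equation}

For (1), take $t=d/(d+1)$ and put $x=1/d\le1/2$. Then \eqref{eq:criterion}
becomes
\[
r<\tfrac13\bigl((1+x)^d-1\bigr)\bigl((2+x)n-4\bigr).
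\]
We have $(2+x)n-4>(2+x)(n-2)$, and the binomial theorem gives
$(1+x)^d-1\ge\frac53-x+\frac13x^2$. Hence
\[
\bigl((1+x)^d-1\bigr)(2+x)\ge\tfrac13(10-x-x^2+x^3)\ge\tfrac{25}{8},
\]
since the cubic is decreasing on $[0,1/2]$. So \eqref{eq:criterion} holds when
$r\le\frac{25}{24}(n-2)$.

For (2), take $t=4^{-1/d}$, divide \eqref{eq:criterion} by $d$, and let
$d\to\infty$. The inequality holds for all large $d$ provided that
\[
\frac{n-1}{\log4}-\frac r3>\frac{n+1}{3}.
\]
Since $2.164<3/\log4<2.2$, this is the case when $r\le1.164\,n-3.2$.
\end{proof}

\begin{thebibliography}{HMMNW13}

\bibitem[BFS04]{BFS} M. Bardet, J.-C. Faug\`ere, and B. Salvy, {\em On the
complexity of Gr\"obner basis computation of semi-regular overdetermined
algebraic equations}, Proc. International Conference on Polynomial System
Solving (2004), 71--74.

\bibitem[BL23]{BL} M. Boij and S. Lundqvist, {\em A classification of the weak
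Lefschetz property for almost complete intersections generated by uniform
powers of general linear forms}, Algebra Number Theory 17 (2023),
arXiv:2010.01107.

\bibitem[BL26]{BL26} M. Boij and S. Lundqvist, {\em On the Hilbert series of
ideals generated by powers of general linear forms}, arXiv:2608.22823.

\bibitem[BSV24]{BSV} M. D. Booth, P. Singh, and A. Vraciu, {\em On the weak
Lefschetz property for ideals generated by powers of general linear forms},
arXiv:2410.22542.

\bibitem[BDP15]{BDP} M. C. Brambilla, O. Dumitrescu, and E. Postinghel, {\em On
the effective cone of $\mathbb P^n$ blown-up at $n+3$ points},
arXiv:1501.04094.

\bibitem[CT06]{CT} A.-M. Castravet and J. Tevelev, {\em Hilbert's 14th problem
and Cox rings}, Compos. Math. 142 (2006), 1479--1498.

\bibitem[EI95]{EI} J. Emsalem and A. Iarrobino, {\em Inverse system of a
symbolic power I}, J. Algebra 174 (1995), 1080--1090.

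\bibitem[Fr\"o85]{F} R. Fr\"oberg, {\em An inequality for Hilbert series of
graded algebras}, Math. Scand. 56 (1985), 117--144.

\bibitem[HSS11]{HSS} B. Harbourne, H. Schenck, and A. Seceleanu, {\em Inverse
systems, Gelfand--Tsetlin patterns and the weak Lefschetz property}, J. London
Math. Soc. 84 (2011), 712--730.

\bibitem[HMMNW13]{book} T. Harima, T. Maeno, H. Morita, Y. Numata, A. Wachi,
and J. Watanabe, {\em The Lefschetz properties}, Lecture Notes in Mathematics
2080, Springer, 2013.

\bibitem[Iar97]{Iar} A. Iarrobino, {\em Inverse system of a symbolic power III:
thin algebras and fat points}, Compositio Math. 108 (1997), 319--356.

\bibitem[JLMOS25]{KLMOS} F. Jonsson Kling, S. Lundqvist, F. Mohammadi, M. Orth,
and E. S\'aenz-de-Cabez\'on, {\em Gr\"obner bases and the Lefschetz properties
for powers of a general linear form in the squarefree algebra}, S\'em. Lothar.
Combin. 93B (2025), Article 51.

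\bibitem[Kou18]{Kou} S. Kousidis, {\em Krawtchouk polynomials and quadratic
semi-regular sequences}, arXiv:1812.04992.

\bibitem[LPS23]{LPS} A. Laface, E. Postinghel, and L. J. Santana S\'anchez,
{\em On linear systems with multiple points on a rational normal curve}, Linear
Algebra Appl. 657 (2023), 197--240.

\bibitem[MM18]{MM} J. Migliore and R. M. Mir\'o-Roig, {\em On the strong
Lefschetz problem for uniform powers of general linear forms in $k[x,y,z]$},
Proc. Amer. Math. Soc. 146 (2018), arXiv:1611.04544.

\bibitem[MMN12]{MMN} J. Migliore, R. M. Mir\'o-Roig, and U. Nagel, {\em On the
weak Lefschetz property for powers of linear forms}, Algebra Number Theory 6
(2012), 487--526.

\bibitem[MN17]{MN} J. Migliore and U. Nagel, {\em The Lefschetz question for
ideals generated by powers of linear forms in few variables},
arXiv:1703.07456.

\bibitem[NT19]{NT} U. Nagel and B. Trok, {\em Interpolation and the weak
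Lefschetz property}, Trans. Amer. Math. Soc. 372 (2019), 8849--8870.

\bibitem[RRR91]{RRR} L. Reid, L. G. Roberts, and M. Roitman, {\em On complete
intersections and their Hilbert functions}, Canad. Math. Bull. 34 (1991),
525--535.

\bibitem[SS10]{SS} H. Schenck and A. Seceleanu, {\em The weak Lefschetz
property and powers of linear forms in $\mathbb K[x,y,z]$}, Proc. Amer. Math.
Soc. 138 (2010), 2335--2339.

\bibitem[Sta80]{Sta} R. P. Stanley, {\em Weyl groups, the hard Lefschetz
theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1
(1980), 168--184.

\bibitem[SX10]{SX} B. Sturmfels and Z. Xu, {\em Sagbi bases of Cox--Nagata
rings}, J. Eur. Math. Soc. 12 (2010), 429--459.

\bibitem[Wal90]{W} M. A. Walton, {\em Fusion rules in Wess--Zumino--Witten
models}, Nuclear Phys. B 340 (1990), 777--790.

\end{thebibliography}
\end{document}
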